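\documentclass[preprint,12pt]{elsarticle}
\usepackage{geometry,amsmath,tikz}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cB}{{\cal B}}

\begin{document}

\title{Unitarity bounds on the light-hadron long distance contribution to
$B\to K^{(\ast)}\ell^+\ell^-$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the long distance contribution of light hadrons to
$B\to K^{(\ast)}\ell^+\ell^-$ without a model for the rescattering. The cut of
the amplitude below 1.8~GeV, with its dispersive part, is limited by the
$e^+e^-$ cross section and the rates of $B\to K^{(\ast)}X$. We prove that
one-loop rescattering graphs of light mesons have no other singularity for
$|q^2|<(1.8~{\rm GeV})^2$, despite their anomalous thresholds and the
instability of the $K^\ast$. For $4m_\mu^2<q^2<(m_\omega-m_\pi)^2$ the $\pi\pi$,
$\omega$ and $\phi$ states give a $B\to K^\ast\ell^+\ell^-$ branching ratio below
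$2\times10^{-9}$, for any phases and any $\pi\pi$ line shape. The heavier states
are bounded by one semi-inclusive rate. The graph
$B\to K\omega\to K^\ast\ell^+\ell^-$, previously estimated at $2\times10^{-7}$,
gives $(4\mbox{--}7)\times10^{-11}$.
\end{abstract}

\maketitle

\noindent
The flavour-changing neutral current $b\to s\ell^+\ell^-$ tests the Standard
Model at loop level, provided the long distance (LD) hadronic terms are under
control. Ladisa and Santorelli \cite{LS} estimated one such term, the
rescattering $B\to K\omega\to K^\ast\gamma^\ast$ by pion exchange, in the window
\be
s_1\equiv4m_\mu^2=0.0447~{\rm GeV}^2<q^2<s_2\equiv(m_\omega-m_\pi)^2=0.4195~{\rm GeV}^2 .
\label{window}
\ee
They found a branching ratio of $2\times10^{-7}$, larger than the short distance
(SD) one, and left the sum over channels open. In this letter we first bound the
light-hadron cut of the amplitude, with all rescattering channels included. We
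then show that anomalous thresholds do not allow the one-loop graphs to evade
this description. Finally we evaluate the bounds and recompute the $K\omega$
graph.

We write the effective Hamiltonian \cite{CMM} as
${\cal H}^{had}+{\cal H}^{sl}+{\cal H}^{\gamma}$. The last two terms give the SD
amplitude. In ${\cal H}^{had}$ we keep all the non-leptonic operators, with both
CKM structures. For $B(p)\to M(k)\gamma^\ast(q)$, with $M=K,K^\ast$ and helicity
$h$, define
\be
a_h(q^2)=\kappa\, ie\,\epsilon^\ast_\mu(h)\int d^4x\,e^{iqx}
\langle M|T\,j^\mu_{e.m.}(x)\,{\cal H}^{had}(0)|B\rangle ,\qquad
\kappa^2=\frac{\tau_B|\vec k|}{8\pi m_B^2}.
\label{ah}
\ee
Then $\sum_h|a_h(0)|^2$ is a branching ratio for $B\to M\gamma$, and
\be
\|a\|^2=\frac{\alpha}{3\pi}\int_{s_1}^{s_2}\frac{dq^2}{q^2}\sum_h|a_h(q^2)|^2
\label{norm}
\ee
is the branching ratio into massless leptons due to $a$ alone. For leptons of
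velocity $\beta$ the integrand gains a factor $\beta(3-\beta^2)/2\le1$, so our
upper limits also hold for muons. Gauge invariance makes $a_0/\sqrt{q^2}$ regular
at $q^2=0$.

The matrix element (\ref{ah}) has been studied in QCD factorization \cite{BFS}
and with hadronic dispersion relations \cite{KMW}. Its charm part obeys a bound
from the crossed channel \cite{GvDV}. The light-hadron part has been obtained
from $e^+e^-$ data assuming factorization \cite{KS}, or from vector meson
dominance \cite{KK,JC}. The recent analysis \cite{BIT} rests on two stated
hypotheses: that the only singularity is the ordinary cut, and that vector
resonances saturate it. Rescattering, considered early on for $B\to\rho\gamma$
\cite{DGP}, calls both into question, because triangle graphs have anomalous
thresholds \cite{Ciuchini,GG,HKM}. The closest work to ours is Ref.~\cite{MHK},
which classifies these thresholds and estimates their effect in the $\pi\pi$
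channel at up to 10\% of the light-quark term. Charm triangles are estimated in
\cite{IPT}. For the light hadrons, we replace the second hypothesis by an
inequality and prove a local form of the first at one loop. To our knowledge,
the light-hadron term has so far been estimated but not bounded.

Divide the hadronic states $X$ of squared mass $s<s_0=(1.8~{\rm GeV})^2$ into
classes $c$. The unitarity sum of a class is
\be
\sigma_{ch}(s)=\kappa\,\frac e2\sum_{X\in c}\int d\Phi_X\,
\langle0|\epsilon^\ast(h)\cdot j_{e.m.}|X\rangle\,{\cal A}_h(B\to MX).
\label{sigma}
\ee
Here $X$ is an outgoing state and ${\cal A}_h$ is the physical decay amplitude.
It contains every final state interaction, including
$K\omega\to K^\ast X$ and rescattering from charmed states. As in the dispersive
literature, we define the light-hadron LD amplitude by its cut. With
$\sigma_h=\sum_c\sigma_{ch}$,
\be
a^{LD}_\pm(q^2)=\frac1\pi\int^{s_0}\frac{\sigma_\pm(s)\,ds}{s-q^2-i0},\qquad
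a^{LD}_0(q^2)=\frac1\pi\int^{s_0}\sqrt{\frac{q^2}{s}}\,
\frac{\sigma_0(s)\,ds}{s-q^2-i0}.
\label{LD}
\ee

Each of the two factors in (\ref{sigma}) has a measurable norm:
\be
\sum_{X\in c}\int d\Phi_X\,|\langle0|\epsilon^\ast\!\cdot j_{e.m.}|X\rangle|^2
=\frac{sR_c(s)}{6\pi},\qquad
\frac{\kappa^2}{2\pi}\sum_{X\in c}\int d\Phi_X\,|{\cal A}_h|^2=\frac{d\cB_{ch}}{ds}.
\ee
Here $R_c$ is the contribution of the class to the $e^+e^-$ ratio $R$, and
$\cB_c=\sum_h\cB_{ch}$ is the branching ratio of $B\to MX$ with $X\in c$. Only
the $J^{PC}=1^{--}$ part of $X$ need be counted. The Cauchy--Schwarz inequality
gives
\be
|\sigma_{ch}(s)|^2\le\frac{\pi\alpha}{3}\,sR_c(s)\,\frac{d\cB_{ch}}{ds}.
\label{CS}
\ee
Applying it again, in $s$, we obtain for any kernels $K_h$
\be
\sum_h\Big|\frac1\pi\int ds\,K_h\,\sigma_{ch}\Big|^2\le
\frac{\alpha}{3\pi}\,\cB_c\,\max_h\int ds\,sR_c\,|K_h|^2 .
\label{master}
\ee
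Further labels can be summed together with $h$. Thus the inequalities hold for
CP-averaged rates, and for a $K\pi$ pair in place of a narrow $K^\ast$.

The choice $K_\pm=1/s$ and the triangle inequality give our first bound,
\be
\Big(\sum_h|a_h^{LD}(0)|^2\Big)^{1/2}\le\sum_c\sqrt{\Delta_c\,\cB_c}\,,\qquad
\Delta_c=\frac{\alpha}{3\pi}\int\frac{ds}{s}\,R_c(s).
\label{b1}
\ee
The number $\Delta_c$ is the share of the class in the running of $\alpha$. It is
also the probability of finding the class in a real photon \cite{Gribov}. A
narrow, transversely polarized resonance saturates (\ref{b1}), which then becomes
the formula of vector meson dominance.

To bound the dilepton rate we separate the value at $q^2=0$, which is part of the
measured $B\to K^\ast\gamma$ amplitude:
\be
\hat a_h\equiv a^{LD}_h(q^2)-a^{LD}_h(0)=\frac1\pi\int^{s_0}
\Big(\frac{q^2}{s}\Big)^{n_h}\frac{\sigma_h(s)\,ds}{s-q^2-i0},\qquad
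n_\pm=1,\quad n_0=\tfrac12 .
\label{hat}
\ee
Split each class at a point $s_a>s_2$. For $s>s_a$ the kernel obeys
$|K_h|^2\le q^2/[s(s-q^2)^2]$. Inserting (\ref{master}) in (\ref{norm}), this part
has squared norm at most $N_c''\cB''_c$, where $\cB_c''$ is its branching ratio and
\be
N_c''=\Big(\frac{\alpha}{3\pi}\Big)^2\int_{s_a}^{s_0}
\frac{(s_2-s_1)\,R_c(s)\,ds}{(s-s_1)(s-s_2)}.
\label{Nfar}
\ee
For $s<s_a$ the kernel is singular, and no pointwise bound of this kind exists.
The integrated rate is nevertheless bounded. Write this part as
$(q^2)^{n_h}g_h$. Then $g_h=Hf_h+if_h$, where $f_h=s^{-n_h}\sigma_{ch}$ and $H$ is
the Hilbert transform. Since $H$ is an isometry of $L^2$, we have
$\int|g_h|^2\le4\int|f_h|^2$. Using $q^2\le s_2$ and (\ref{CS}), the squared norm
is at most
\be
\frac{4\alpha^2}{9}\sum_h\int^{s_a}ds\Big(\frac{s_2}{s}\Big)^{2n_h-1}R_c\,
\frac{d\cB_{ch}}{ds}\le N_c'\,\cB_c',\qquad
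N_c'=\frac{4\alpha^2}{9}\sup_{s<s_a}\Big[R_c\max\Big(1,\frac{s_2}{s}\Big)\Big].
\label{Nnear}
\ee
Now $\sqrt{N'\cB'}+\sqrt{N''\cB''}\le\sqrt{(N'+N'')(\cB'+\cB'')}$. With
$N_c=N_c'+N_c''$ we reach our second bound,
\be
\|\hat a\|\le\sum_c\sqrt{N_c\,\cB_c}\,,\qquad
\|a^{LD}\|\le\|\hat a\|+\Big(\frac{\alpha}{3\pi}\ln\frac{s_2}{s_1}\Big)^{1/2}
\sum_c\sqrt{\Delta_c\,\cB_c}\,.
\label{b2}
\ee
The derivation applies to any window. It uses no factorization, line shape,
phase or off-shell form factor. Nor does it use quark-hadron duality, which
fails for terms quadratic in a resonance amplitude \cite{BBNS}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[thick]
\draw (-1.3,0) node[left]{$B$} -- (0,0);
\draw (0,0) -- node[above left]{$1\ (K)$} (2,1);
\draw (0,0) -- node[below left]{$2\ (\omega)$} (2,-1);
\draw (2,1) -- node[right]{$3\ (\pi)$} (2,-1);
\draw (2,1) -- (3.5,1) node[right]{$M$};
\draw[dashed] (2,-1) -- (3.5,-1) node[right]{$\gamma^\ast$};
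\fill (-0.09,-0.09) rectangle (0.09,0.09);
\end{tikzpicture}
\caption{\small A rescattering graph. The mesons in brackets are those of
Ref.~\cite{LS}.}
\label{fig}
\end{figure}

We next ask whether a rescattering graph can have singularities at low $q^2$
which (\ref{LD}) misses. Consider Fig.~\ref{fig}, with lines 1 and 2 in the
ground-state pseudoscalar or vector nonets and with any $m_3\ge m_\pi$. The
vertices are arbitrary polynomials in the momenta. The photon vertex may also
carry a real analytic form factor $F(q^2)$ with a right-hand cut. We prove the
following statement.

\medskip\noindent
{\it For any gauge invariant sum of such graphs, with the associated contact
terms, $a_\pm-a^{LD}_\pm$ and $(a_0-a_0^{LD})/\sqrt{q^2}$ are analytic in the disc
$|q^2|<s_0$. Here $a^{LD}$ is built from the physical unitarity sum
(\ref{sigma}) of the same graphs.}
\medskip

\noindent
We begin with the scalar triangle, writing $s$ for $q^2$:
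\be
C(s)=\int\frac{d\alpha}{Y-i0},\qquad
Y=\sum_i\alpha_im_i^2-\alpha_1\alpha_2m_B^2-\alpha_1\alpha_3m_M^2-\alpha_2\alpha_3s,
\label{C}
\ee
where $d\alpha=d^3\alpha\,\delta(1-\sum\alpha_i)$. For ${\rm Im}\,s>0$ we have
${\rm Im}\,Y<0$, so $C$ is analytic in the upper half plane. Hence
$\bar C(s)=[C(s^\ast)]^\ast$ is analytic in the lower one. For $-s_0<s<s_0$ the
external momenta are real and the cutting rules \cite{Cut} give
\be
C-\bar C=2i\,(D_{12}+D_{13}+D_{23}),
\label{cut}
\ee
where $D_{ij}$ is the cut through lines $i$ and $j$. In $D_{23}$ line 1 keeps its
Feynman prescription, so $D_{23}$ is the sum (\ref{sigma}) with the physical tree
amplitude. To write the other two cuts, let $\lambda=\lambda(m_B^2,m_M^2,s)$ be
the K\"all\'en function and set
\be
\cosh w=\frac{m_B^2+m_M^2-s}{2m_Bm_M},\quad
\cosh u=\frac{m_B^2+m_1^2-m_2^2}{2m_Bm_1},\quad
\cosh v=\frac{m_M^2+m_1^2-m_3^2}{2m_Mm_1}.
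\ee
The functions $w$ and $\lambda^{1/4}$ are analytic in the disc, since
$s_0<(m_B-m_M)^2$. On the 12 cut the remaining denominator is
$2m_1m_M(\cosh u\cosh w-z\sinh u\sinh w-\cosh v)$, where $z$ is the cosine of the
scattering angle. We average over $z$ and multiply by
$2\pi m_1\sinh u/m_B$. Treating the 13 cut in the same way, we find
\begin{align}
D_{12}&=\frac{\pi}{\sqrt\lambda}\,
\ln\frac{\cosh(w+u)-\cosh v+i0}{\cosh(w-u)-\cosh v+i0},\nonumber\\
D_{13}&=\frac{\pi}{\sqrt\lambda}\,\theta(m_M-m_1-m_3)\,
\ln\frac{\cosh(w+v)-\cosh u-i0}{\cosh(w-v)-\cosh u-i0}.
\end{align}
The arguments can vanish or diverge only at the Landau points
\be
s_\pm=m_B^2+m_M^2-2m_Bm_M\cosh(u\pm v)
=m_2^2+m_3^2+\frac{UV\mp\sqrt{\lambda_B\lambda_M}}{2m_1^2}.
\label{Landau}
\ee
Here $U=m_B^2-m_1^2-m_2^2$, $V=m_1^2+m_3^2-m_M^2$,
$\lambda_B=U^2-4m_1^2m_2^2$ and $\lambda_M=V^2-4m_1^2m_3^2$.

We claim that $G=D_{12}+D_{13}$ is the boundary value of a function analytic in
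the lower half of the disc. There are four cases.
\begin{itemize}
\item[(a)] $m_M>m_1+m_3$, as for $K^\ast\to K\pi$. Then $v$ is real and the
imaginary parts of the two cuts cancel. Factorizing the differences of
hyperbolic cosines gives
\be
G=\frac{2\pi}{\sqrt\lambda}\,
\ln\left|\frac{\sinh\frac12(u+v+w)}{\sinh\frac12(u+v-w)}\right| .
\ee
The singularity at $s_-$ has cancelled. The only obstruction is $s_\ast=s_+$.
\item[(b)] $|m_1-m_3|\le m_M\le m_1+m_3$. Then $v$ is imaginary and $G=D_{12}$.
The obstructions are $s_\ast=s_+$ and its complex conjugate $s_-$.
\item[(c)] $m_1>m_M+m_3$. Then $G=D_{12}$ and $s_+<s_-$ are real. For $s<s_-$,
that is $w>|u-v|$, the numerator in $D_{12}$ is positive. The denominator
vanishes only at $s_+$, where it decreases with $s$. Its $+i0$ is therefore
equivalent to $s\to s-i0$. The only obstruction is $s_\ast=s_-$.
\item[(d)] $m_3>m_M+m_1$. Then $\cosh v<-1$ and $s_\pm>(m_B+m_M)^2$, far outside
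the disc.
\end{itemize}
The half disc is simply connected, so the claim follows if $|s_\ast|>s_0$. Put
$Z=s_\ast-m_2^2-m_3^2$. In cases (a) and (c) the two terms in the numerator of
(\ref{Landau}) have the same sign, and $|V|\ge2m_1m_3$. In case (b) they add in
quadrature. Since $U^2\ge\lambda_B$, in all three cases
\be
|Z|\ge\frac{m_3}{m_1}\sqrt{\lambda_B},\qquad
\sqrt{\lambda_B}\ge m_B\sqrt{m_B^2-4m_\phi^2}>25.7~{\rm GeV}^2 ,
\ee
and ${\rm Re}\,Z$ has the sign of $V$. If $V\ge0$, then
\[
|s_\ast|\ge|Z|\ge\frac{m_\pi}{m_\phi}\sqrt{\lambda_B}>3.39~{\rm GeV}^2 .
\]
If $V<0$, then $m_1^2<m_M^2-m_\pi^2$, which in the nonets means
$m_1\le m_\omega$, and $m_3<m_M$. Hence
\[
|s_\ast|\ge\frac{m_3}{m_\omega}\sqrt{\lambda_B}-m_\phi^2-m_3^2>3.37~{\rm GeV}^2 ,
\]
the minimum being at $m_3=m_\pi$. Both numbers exceed $s_0=3.24$~GeV$^2$, and the
claim follows.

Now take the function equal to $C$ in the upper half of the disc and to
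$\bar C+2iG$ in the lower half. By (\ref{cut}) its jump across the real axis is
$2iD_{23}$. Subtracting the Cauchy integral of $D_{23}$ removes the jump. The
difference is analytic in the disc by Morera's theorem, since isolated points of
logarithmic growth are removable.

A graph with a numerator reduces to $C$, bubbles and tadpoles \cite{PV}, and the
reduction commutes with cutting. Its coefficients are rational in $s$. Their
poles lie at $\lambda=0$, outside the disc, or at $s=0$, where they cancel in the
sum. The bubbles are constant or have only the ordinary cut, and the factor
$\kappa$ is analytic. Finally, multiply the resulting function $T$ by $F$. In
terms of the boundary values above and below the axis, the jump is
\[
(F_+-F_-)\,T_++F_-\,(T_+-T_-).
\]
The first term is the sum (\ref{sigma}) over the states which build $F$, produced
through the triangle. The second is the sum over the state 23, whose current
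matrix element is $F_-=F_+^\ast$. This completes the proof.

The statement is linear and holds for every $m_3\ge m_\pi$. It therefore covers
exchanged systems of continuous mass and monopole form factors on line 3. It is
also consistent with Ref.~\cite{MHK}. In Eqs.~(2.31) and (2.32) of that paper, the
anomalous contour ends at the normal threshold, and the normal discontinuity
carries an additional $2\pi i$ from there to the pseudothreshold. These two
pieces have the same integrand, so they join into one contour which can be moved
out of the disc. What remains on the cut is the physical discontinuity, to which
(\ref{CS}) applies.

We now evaluate (\ref{b1}) and (\ref{b2}) for $B^+\to K^{\ast+}$. We use four
classes: $\pi\pi$ below 1~GeV, the $\omega$, the $\phi$, and all other states
between 1 and 1.8~GeV. We treat the $\omega$ and $\phi$ as narrow and neglect the
small non-resonant multipion cross section below 1~GeV.

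The $e^+e^-$ data \cite{KNT} give $\Delta_{\pi\pi}<35\times10^{-4}$ and
$R_{\pi\pi}<10$. Below $s_a=0.45$~GeV$^2$ one has $R_{\pi\pi}<4$, and
$R_{\pi\pi}/s$ increases with $s$. Thus $N'_{\pi\pi}<9.5\times10^{-5}$. The kernel
in (\ref{Nfar}) has the primitive $-\ln[(s-s_1)/(s-s_2)]$, which gives
$N''_{\pi\pi}<1.3\times10^{-5}$. For a narrow state
$\Delta_V=3\Gamma_{ee}/(\alpha m_V)$, with $\Gamma_{ee}=0.64$~keV for the $\omega$
and 1.27~keV for the $\phi$. For the last class we use $R<2.5$.

The branching ratios into $K^{\ast+}\rho^0$, $K^{\ast+}\omega$ and
$K^{\ast+}\phi$ are $(4.6\pm1.1)\times10^{-6}$, less than $7.4\times10^{-6}$, and
$(10\pm2)\times10^{-6}$ \cite{PDG}. We raise the two measurements by $2\sigma$,
which also covers the $B^0$ modes, and identify the P-wave $\pi\pi$ rate with the
$\rho^0$ rate. The branching ratio of the last class is denoted by $\cB_X$. From
the inputs in Table~\ref{t1},
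\be
\Big(\sum_h|a^{LD}_h(0)|^2\Big)^{1/2}<2.92\times10^{-4}+0.048\sqrt{\cB_X},\qquad
\|\hat a\|<3.15\times10^{-5}+7.5\times10^{-4}\sqrt{\cB_X}.
\label{num}
\ee

\begin{table}[t]
\centering
\begin{tabular}{|lccccc|}
\hline
class & $10^4\Delta_c$ & $N_c$ & $\cB_c$ &
$10^4\sqrt{\Delta_c\cB_c}$ & $10^5\sqrt{N_c\cB_c}$\\
\hline
$\pi\pi$ & 35 & $1.1\times10^{-4}$ & $6.8\times10^{-6}$ & 1.55 & 2.74\\
$\omega$ & 3.4 & $5.6\times10^{-7}$ & $7.4\times10^{-6}$ & 0.51 & 0.21\\
$\phi$ & 5.2 & $2.6\times10^{-7}$ & $1.4\times10^{-5}$ & 0.86 & 0.20\\
others & 23 & $5.6\times10^{-7}$ & $\cB_X$ & $480\sqrt{\cB_X}$ & $75\sqrt{\cB_X}$\\
\hline
\end{tabular}
\caption{Upper limits on the inputs of (\ref{b1}) and (\ref{b2}), for the window
(\ref{window}).}
\label{t1}
\end{table}

The first three classes thus amount to less than 5\% of the $B\to K^\ast\gamma$
amplitude, and they give
\be
Br(B\to K^\ast\ell^+\ell^-)_{\pi\pi,\,\omega,\,\phi}<2\times10^{-9}.
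\label{main}
\ee
This is one hundredth of the value in \cite{LS}. If the whole measured rate
$Br(B^+\to K^{\ast+}\pi^+\pi^-)=(7.5\pm1.0)\times10^{-5}$ \cite{PDG} is used in
place of the $\rho^0$ rate, the limit is $2\times10^{-8}$.

The rate $\cB_X$ has not been measured. It cannot exceed the total charmless
branching ratio, predicted to be below 2.5\% \cite{GL}. Even this extreme value
gives $\|\hat a\|^2<2.3\times10^{-8}$. Table~\ref{t2} also shows the limits for
$\cB_X=4\times10^{-4}$, an illustrative value taken from the kaon mode discussed
below.

We turn to the $K\omega$ graph itself. With $\eta$ the $K^\ast$ polarization, the
three vertices are
\be
g_B\,p\cdot\epsilon_\omega^\ast,\qquad 2g_K\,p_K\cdot\eta^\ast,\qquad
e\,g_\omega F(q^2)\,\varepsilon^{\mu\nu\alpha\beta}
p_{\omega\mu}q_\nu\epsilon_{\omega\alpha}\epsilon^\ast_\beta .
\ee
The widths $\Gamma(K^{\ast+}\to K^+\pi^0)=g_K^2p_\pi^3/(6\pi m_{K^\ast}^2)=17.1$~MeV
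and $\Gamma(\omega\to\pi^0\gamma)=\alpha g_\omega^2p_\gamma^3/3=0.725$~MeV give
$g_K=3.25$ and $g_\omega=2.33$~GeV$^{-1}$. For kaon momentum $l$, the numerator of
the loop is proportional to $(l\cdot\eta^\ast)\,\varepsilon(l,q,p,\epsilon^\ast)$.
Only the $g^{\mu\nu}$ part of the tensor integral survives the contraction. Up to
a phase, $a_h/\kappa$ equals
\be
\frac{e\,g_Bg_Kg_\omega}{32\pi^2}\,F\,J\,
\varepsilon(\eta^\ast,q,p,\epsilon^\ast),\qquad
J(q^2)=-2\int d\alpha\,\ln\frac{Y-i0}{\mu^2},
\label{J}
\ee
with $Y$ as in (\ref{C}) and the logarithmic divergence subtracted at the scale
$\mu$. The last factor has modulus $m_B|\vec k|$ for $h=\pm$ and vanishes for
$h=0$. The $B\to K\omega$ amplitude has modulus $|g_B|m_B|\vec p_\omega|/m_\omega$.
Eliminating $g_B$, and using $Br(B\to K\omega)=6.5\times10^{-6}$,
\be
\sum_h|a_h|^2=2\,Br(B\to K\omega)\,\frac{|\vec k|^3}{|\vec p_\omega|^3}
\left|\frac{e\,g_Kg_\omega m_\omega}{32\pi^2}FJ\right|^2
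=4.2\times10^{-10}\,\frac{|\vec k|^3}{|\vec p_\omega|^3}\,|FJ|^2 .
\label{graph}
\ee
In the window the ratio of cubed momenta lies between 0.95 and 1.004.

The imaginary part of $J$ is $2\pi$ times the area of the region $Y<0$, and the
whole simplex has area $1/2$. Hence $0\le{\rm Im}\,J\le\pi$ for every $q^2$. We use
the form factor of \cite{TL}, as in \cite{LS}, in its approximate form
$F=(1+x)/(1-x)$ with $x=q^2/m_\rho^2$. Then
\[
\int_{s_1}^{s_2}\frac{dq^2}{q^2}\,F^2=\Big[\ln x+\frac4{1-x}\Big]_{s_1}^{s_2}=11.16 .
\]
The absorptive part of the graph therefore gives at most $3.6\times10^{-11}$. At
leading order in $1/m_B^2$ we may set $Y=-\alpha_1\alpha_2m_B^2$, so that
$J=3+\ln(\mu^2/m_B^2)+i\pi$. Including the dispersive part, with
$1~{\rm GeV}\le\mu\le m_B$,
\be
Br(B\to K\omega\to K^\ast\ell^+\ell^-)\simeq(4\mbox{--}7)\times10^{-11}.
\ee
This is a model value. A different subtraction changes the $K^\ast\pi\pi$
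amplitude as well, and the total cut remains subject to (\ref{b2}).

The absorptive result is about 5600 times smaller than that of \cite{LS}. The
rescattering formula printed there, which is described as schematic, is an
angular average without the two-body phase space factor
$|\vec p_\omega|/(8\pi m_B)$. The square of this factor is $1/2700$, which would
explain the difference up to a factor of two. We could not trace the remainder.
The $\rho$ pole of $F$ provides an independent check. Its residue corresponds to
$Br(B\to K^\ast\rho)\simeq4\sum_h|a_h(0)|^2/\Delta_{\pi\pi}$. This is
$5\times10^{-6}$ for the absorptive part of (\ref{graph}), of the measured order,
whereas the normalization of \cite{LS} would require about 3\%.

For any phase, the graph changes the SD rate of \cite{LS}, $1.33\times10^{-7}$,
by at most 5\%, rather than by a factor 2.5. If the LD amplitude in the table of
\cite{LS} is rescaled by $1/\sqrt{5600}$, the shift of the muon to electron ratio
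$R_{K^\ast}$ falls from about 0.03 to less than $10^{-3}$.

\begin{table}[t]
\centering
\begin{tabular}{|lccc|}
\hline
 & $\sum_h|a_h(0)|^2$ & $\|\hat a\|^2$ & $\|a\|^2$\\
\hline
$K\omega$ graph, Ref.~\cite{LS} & $2\times10^{-5}$ & $8\times10^{-8}$ & $2.0\times10^{-7}$\\
$K\omega$ graph, $|J|=\pi$ & $4\times10^{-9}$ & $1.4\times10^{-11}$ & $3.6\times10^{-11}$\\
\hline
$\pi\pi,\ \omega,\ \phi$ & $<8.6\times10^{-8}$ & $<1.0\times10^{-9}$ & $<2\times10^{-9}$\\
all states, $\cB_X=4\times10^{-4}$ & $<1.6\times10^{-6}$ & $<2.2\times10^{-9}$ & $<1\times10^{-8}$\\
all states, $\cB_X=2.5\%$ & -- & $<2.3\times10^{-8}$ & --\\
\hline
\end{tabular}
\caption{LD branching ratios for $B\to K^\ast\gamma$ (first column) and for
$B\to K^\ast\ell^+\ell^-$ in the window (\ref{window}), with the value at $q^2=0$
subtracted (second) or kept (third). The first two entries of the first row are
inferred from the shape of $F$. A dash means that the limit is too weak to be
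useful.}
\label{t2}
\end{table}

For $B^+\to K^+\ell^+\ell^-$ the semi-inclusive rate has been constrained. BaBar
finds $Br(B\to K^+X)<1.87\times10^{-4}$ for $m_X<1.69$~GeV, averaged over $B^+$
and $B^0$ \cite{BaBar}. Hence $\cB<3.8\times10^{-4}$ for the $B^+$. We lower $s_0$
to $(1.69~{\rm GeV})^2$ and put all states in one class. Only $h=0$ occurs, and for
$q^2>s_0$ Eq.~(\ref{master}) gives
\be
\frac{dBr_{LD}}{dq^2}\le\Big(\frac{\alpha}{3\pi}\Big)^2\cB\int^{s_0}
\frac{R(s)\,ds}{(q^2-s)^2}.
\ee
We use the inputs of Table~\ref{t1} and overestimate the first three classes by
placing them at $s=m_\phi^2$. The integral is then below 0.93~GeV$^{-2}$ at
$q^2=5$~GeV$^2$ and below 0.26~GeV$^{-2}$ at 8~GeV$^2$. In this range a shift of
$C_9$ alone gives
$dBr/dq^2\simeq1.0\times10^{-9}\,|\Delta C_9|^2$~GeV$^{-2}$, with the form factor
of \cite{HPQCD}. The entire cut below 1.69~GeV therefore amounts to
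$|\Delta C_9|<0.5$ at 5~GeV$^2$ and $|\Delta C_9|<0.3$ at 8~GeV$^2$.

Two limits of these results should be stated. First, the bounds hold to all
orders in the strong interaction, but they concern the cut term (\ref{LD}). We
have not bounded the remainder $a-a^{LD}$, which includes the charm loop and the
subtraction terms of \cite{KMW,BIT}. Second, we have proved the analyticity of
that remainder for one-loop graphs of light mesons, and not for every graph. When
it is analytic, Cauchy's formula fixes it from the amplitude on the circle
$|q^2|=s_0$, so the couplings at low $q^2$ cannot enhance it independently.

In conclusion, the light-hadron cut of $B\to K^{(\ast)}\ell^+\ell^-$, with all
rescattering channels and with its dispersive part, is bounded by $e^+e^-$ data
and non-leptonic branching ratios. For light-meson triangles this cut is the only
singularity at low $q^2$. The $\pi\pi$, $\omega$ and $\phi$ states lie at least two
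orders of magnitude below the rate estimated in \cite{LS}, and the $K\omega$ graph
more than three. A measurement of $B\to K^\ast X$ with $m_X<1.8$~GeV would fix the
one unknown in (\ref{num}).

\end{document}
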